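\documentclass[11pt,leqno]{article}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\res}{\mathbin{\llcorner}}
\newcommand{\spt}{\operatorname{spt}}

\begin{document}
\title{Minimizing cones and critical exponents for the Euler-Dierkes-Huisken functional}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterize the cones which minimize the weighted area
$$\E_f(M)=\int_M f(x)\,d\mathcal{H}_k$$
for some radial density $f(x)=g(|x|)$. A cone of any codimension, with any singular set, is $|x|^\alpha$-minimizing for all large $\alpha$ if and only if it is area-minimizing in a small neighborhood of each point other than its vertex. If this local condition fails, the cone is minimizing for no positive continuous radial density. The minimizing exponents form a closed half-line $[\alpha_*,\infty)$, and every area-minimizing cone is $f$-minimizing for every non-decreasing $g$. These results remove the Lawlor curvature criterion from a theorem of Cui and Xu. As applications, we bound $\alpha_*$ explicitly for every regular minimal cone, we show that $\alpha_*=-k+2\sqrt{2(k-1)}$ for the $k$-dimensional minimal cones over products of spheres of dimensions at least three, and we decide the $f$-minimizing problem for the exceptional determinantal and Pfaffian varieties.
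\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Backgrounds and related works}

The \emph{Euler-Dierkes-Huisken functional} of a $k$-dimensional surface $M\subset\R^n$ is
\begin{equation}
\E_f(M)=\int_M f(x)\,d\mathcal{H}_k,\qquad f(x)=g(|x|)\geq 0 .
\end{equation}
Dierkes and Huisken \cite{DH23} studied it for hypersurfaces and $f=|x|^\alpha$, as an analogue of Euler's problem on the moment of inertia. Every minimal cone is stationary for $\E_f$, so one asks which of these cones are minimizers. In \cite{DH23} this is shown for the Simons cones $C(S^p\times S^p)$ with $1\le\alpha\le 2p$. Dierkes \cite{D26} has since complemented that result for explicit hypercones.

Cui and Xu \cite{CX24} passed to higher codimension. They proved that for non-decreasing $g$ the following cones are $f$-minimizing: regular cones satisfying the Lawlor curvature criterion \cite{La91}, and the determinantal and Pfaffian varieties shown to be area-minimizing in \cite{KL99,CJX24}. They also treated three low-dimensional cones when $g(t)/t$ is non-decreasing. Their proofs insert the density into a known retraction or slicing. They left open the other determinantal and Pfaffian varieties, and noted that little is known for decreasing densities. Recently Cui, Jiao and Zhu \cite{CJZ26} showed, by Liu's moderation criterion \cite{Liu26}, that the determinantal varieties $C(p,p+1,p-1)$ are area-minimizing modulo $2$.

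Some related results are stated in other terms. For two particular increasing densities, the passage from area-minimizing to $f$-minimizing cones appears in the work of Anderson \cite{An82} on hyperbolic space and of Ding \cite{D20} on self-expanders. The functional with $f=|x|^\alpha$ is the area in the metric cone over a round sphere of radius $1+\alpha/k$. In this setting the sharp condition for a plane to minimize is due to Morgan \cite{M02}; see also \cite{DJX16}. Finally, Zhang \cite{Z25} used Lawlor's criterion to show that, for a closed embedded minimal submanifold $L$ of a sphere, the cone over the minimal product $L\times S^d$ is area-minimizing for large $d$. A large $\alpha$ plays a similar role below.

In this paper we give a necessary and sufficient condition, which assumes no regularity, no symmetry and no given retraction.

\subsection{Definitions of $f$-minimizing cones and the critical exponent}

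Fix $2\le k\le n-1$. A \emph{chain} is a compactly supported rectifiable current, either with integer coefficients or modulo a fixed integer $\geq2$ (see \cite[4.1.24, 4.2.26]{Fe69}). The coefficients are the same throughout each statement. A \emph{cycle} is a chain without boundary. We write $\|S\|$ for the mass measure, $\M(S)$ for the mass, and $\E_f(S)=\int f\,d\|S\|$, so multiplicities are counted. We abbreviate $\E_\alpha=\E_{|x|^\alpha}$.

\begin{definition}
Let $\Sigma\ne0$ be a $(k-1)$-cycle in the unit sphere $S^{n-1}$. We denote by $\C=C(\Sigma)$ the cone over $\Sigma$ and by $\C_1$ its part in the unit ball. We call $\C$ a regular minimal cone if $\Sigma$ is a closed, smooth, embedded minimal submanifold with multiplicity one (taken modulo $2$ if it is not orientable).
\end{definition}

A \emph{radial density} is a function $f(x)=g(|x|)$, where $g:(0,\infty)\to[0,\infty)$ is Borel and
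$$W(t):=\int_0^t g(s)s^{k-1}\,ds<\infty\qquad\text{for all }t>0 .$$
Thus $\E_f(\C_1)=\M(\Sigma)W(1)$.

\begin{definition}
The cone $\C$ is $f$-minimizing if $\E_f(\C_1)\le\E_f(S)$ for every chain $S$ with $\partial S=\Sigma$. Its critical exponent is
$$\alpha_*(\C)=\inf\{\alpha>-k:\ \C\text{ is }|x|^\alpha\text{-minimizing}\},\qquad \inf\varnothing=+\infty .$$
\end{definition}

\begin{definition}
Let $Z$ be a cone, or a cycle in a Riemannian manifold. We say that $Z$ is $f$-minimizing in a bounded open set $U$ if
$$\E_f(Z\res U)\le\E_f(Z\res U+Y)$$
for every cycle $Y$ supported in $U$. It is $f$-minimizing near a point if this holds in some neighborhood of that point, however small. For $f=1$ we say area-minimizing.
\end{definition}

\subsection{Main results and organizations}

Our main result is a local-to-global principle.

\begin{theorem}\label{main}
For any cone $\C$ the following are equivalent.

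\emph{(1)} $\C$ is area-minimizing near each point of $\R^n\setminus\{0\}$.

\emph{(2)} $\C$ is $|x|^\alpha$-minimizing for all sufficiently large $\alpha$.

\emph{(3)} $\C$ is $f$-minimizing for some radial density such that $g$ is continuous and positive on an open subinterval of $(0,1)$.
\end{theorem}

Condition (1) asks nothing at the vertex. For instance, it holds for any finite union of $k$-dimensional area-minimizing cones, singular or not, which meet only at the origin. The next theorem describes the admissible exponents and passes from powers to general densities.

\begin{theorem}\label{comp}
\emph{(1)} Suppose that $\C$ is $|x|^\alpha$-minimizing, $\alpha>-k$, and that
\begin{equation}\label{growth}
t^kg(t)\ \ge\ (k+\alpha)\int_0^t g(s)s^{k-1}\,ds\qquad\text{for all }t>0 .
\end{equation}
Then $\C$ is $f$-minimizing. If \eqref{growth} is strict for all $t$, then $\C_1$ is the only minimizer.

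\emph{(2)} We have $\alpha_*(\C)>-k$, and $\C$ is $|x|^\alpha$-minimizing if and only if $\alpha\ge\alpha_*(\C)$.
\end{theorem}

Condition \eqref{growth} holds whenever $g(t)/t^\alpha$ is non-decreasing. In particular, \emph{every area-minimizing cone is $f$-minimizing for every non-decreasing $g$}. This contains Theorem 1.10 and Theorem 1.12 (1), (2) of \cite{CX24}, because the cones there are area-minimizing.

For regular cones we have an explicit bound. Let $\tau\in(0,\pi/2]$ be the normal injectivity radius of $\Sigma$. That is, $\tau$ is the largest number $\le\pi/2$ such that the normal exponential map of $\Sigma\subset S^{n-1}$ embeds the open disk bundle of radius $\tau$.

\begin{theorem}\label{reg}
Every regular minimal cone satisfies
$$\alpha_*(\C)\le -k+\frac{2\sqrt{\max\{k-1,3\}}}{\sin\tau}.$$
\end{theorem}

For several families the critical exponent can be computed.

\begin{theorem}\label{sharp}
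\emph{(1)} A $k$-plane through the origin has $\alpha_*=-k+2\sqrt{k-1}$.

\emph{(2)} The minimal cone $C(S^{k_1}\times\cdots\times S^{k_m})$, with $m\ge2$ and all $k_i\ge3$, has
$$\alpha_*=-k+2\sqrt{2(k-1)} .$$

\emph{(3)} Let $\Sigma$ be a minimal isoparametric hypersurface with $\ell$ distinct principal curvatures and multiplicities $m_1,m_2$. If $m_1=m_2$ or $\min\{m_1,m_2\}\ge3$, then
$$\alpha_*=-k+2\sqrt{\ell(k-1)} .$$
In particular, $\alpha_*(C(S^p\times S^p))=4\sqrt p-2p-1$ for all $p\geq1$.

All these cones are $|x|^\alpha$-unstable for $-k<\alpha<\alpha_*$, so for them stability and minimality are equivalent.
\end{theorem}

Part (1) recovers Morgan's condition \cite{M02}. The case of the Simons cones should be compared with \cite{D26}, and no priority is claimed for the cones and exponents treated there. In part (2) the exponent is always negative, so decreasing densities are included. For these cones, the range $\alpha\ge0$ of \cite[Corollary 1.11]{CX24} is thus enlarged to the whole stability range of \cite[Corollary 1.7]{CX24}. Parts (1) and (3) show that Theorem \ref{reg} is an equality for planes with $k\ge4$ and for Simons cones with $p\ge2$.

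Some restriction on the $k_i$ is needed in part (2). The cone $C(S^1\times S^5)$ is not area-minimizing \cite{Si74,La91}, so its critical exponent is positive, while the formula would give $4\sqrt3-7<0$. Apart from $S^1\times S^1$ and $S^2\times S^2$, we do not compute $\alpha_*$ for products with a factor of dimension one or two.

Let $C(p,q,r)$, $1\le r<p\le q$, be the cone of real $p\times q$ matrices of rank at most $r$. Let $\mathbf C(m,2r)$, $2\le 2r\le m-2$, be the cone of skew-symmetric $m\times m$ matrices of rank at most $2r$. We take $C(p,q,r)$ modulo $2$ when $p+q$ is odd. The following list covers all these cones.

\begin{corollary}\label{det}
\emph{(1)} The cones $C(p,q,r)$ with $p+q-2r\ge3$ and $\mathbf C(m,2r)$ with $m-2r\ge3$ are $f$-minimizing for every non-decreasing $g$.

\emph{(2)} $\alpha_*(C(2,2,1))=1$ and $\alpha_*(\mathbf C(4,2))=4\sqrt2-5$.

\emph{(3)} For $p\ge3$, the hypersurfaces $C(p,p,p-1)$ and $\mathbf C(2p,2p-2)$ are not $f$-minimizing for any density as in Theorem \ref{main} \emph{(3)}.
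\end{corollary}

In Section 2 we compare radial densities, globally and locally. In Section 3 we pass to a cylinder and prove two slicing inequalities. The first, Proposition \ref{ims}, is the main new step: it combines Lawlor's directed slicing \cite{La98} with a quadratic partition of unity, as in the IMS localization formula for Schr\"odinger operators \cite[Section 3.1]{CFKS87}. The second is a weighted form of Lawlor's curvature criterion. Section 4 contains the remaining proofs.

\section{Comparison of radial densities}
\subsection{Slices and the global comparison}

We use the following standard facts (see \cite[3.2.22, 4.2.1, 4.2.26, 4.3.8]{Fe69}). Let $T$ and $\partial T$ be chains and let $u$ be Lipschitz. For almost every $t$, the slice
\begin{equation}\label{slice}
\langle T,u,t\rangle=(\partial T)\res\{u>t\}-\partial(T\res\{u>t\})
\end{equation}
is a chain supported in $\{u=t\}$. For Borel functions $\eta\ge0$,
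\begin{equation}\label{coarea}
\int_\R\int\eta\,d\|\langle T,u,t\rangle\|\,dt=\int\eta\,|\nabla^Tu|\,d\|T\| ,
\end{equation}
where $\nabla^T$ is the tangential gradient. For a unit tangent multivector $\vec T=e_0\wedge\cdots\wedge e_d$, with $e_j$ orthonormal, put
$$\vec T\res du=\sum_{j=0}^d(-1)^j\,du(e_j)\,e_0\wedge\cdots\wedge\widehat{e_j}\wedge\cdots\wedge e_d .$$
This is a simple $d$-vector of length $|\nabla^Tu|$, tangent to the slice. Hence, if $u$ and a map $P$ are $C^1$ on $\{u>0\}$, the area formula and \eqref{coarea} give
\begin{equation}\label{proj}
\int_0^\infty\M(P_\#\langle T,u,t\rangle)\,dt\le\int_{\{u>0\}}|P_*(\vec T\res du)|\,d\|T\| .
\end{equation}

The next proof uses the cone comparison familiar from the monotonicity formula, applied to the competitor.

\begin{proof}[Proof of Theorem \ref{comp}]
(1) Put $\beta=k+\alpha$ and $\Theta=\E_\alpha(\C_1)=\M(\Sigma)/\beta$. Let $\partial S=\Sigma$ and $d\mu=|x|^\alpha d\|S\|$. By hypothesis $\Theta\le\mu(\R^n)$.

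For almost every $r\in(0,1)$, the slice $S_r=\langle S,|x|,r\rangle$ is a cycle in the sphere of radius $r$. The sum of $S\res\{|x|>r\}$ and the cone joining $0$ to $S_r$ has boundary $\Sigma$. Therefore
\begin{equation}\label{conecomp}
\Theta\le\mu\{|x|>r\}+\frac{r^{1+\alpha}}{\beta}\,\M(S_r).
\end{equation}
Set $h(t)=t^{-\alpha}g(t)$ and $H(t)=\beta t^{-\beta}W(t)$. Condition \eqref{growth} says that $h\ge H$. The function $H\ge0$ is locally absolutely continuous, and
$$H'(t)=\frac\beta t\,(h(t)-H(t))\ge0\qquad\text{a.e.}$$
Multiply \eqref{conecomp} by $H'(r)$, integrate over $(0,1)$, and add $H(0^+)$ times the inequality $\Theta\le\mu(\R^n)$. By Fubini's theorem and \eqref{coarea},
\begin{align*}
\Theta H(1)&\le\int H(\min\{|x|,1\})\,d\mu+\int_{\{|x|<1\}}(h-H)(|x|)\,\big|\nabla^S|x|\big|\,d\mu\\
&\le\int h(|x|)\,d\mu=\E_f(S).
\end{align*}
The left side is $\M(\Sigma)W(1)=\E_f(\C_1)$.

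If $h>H$ everywhere and equality holds, then $\mu\{|x|\ge1\}=0$ and $|\nabla^S|x||=1$ almost everywhere. So $x$ is tangent to $S$ almost everywhere, and the $(k+1)$-chain joining $0$ to $S$ has zero mass. Its boundary is $S-\C_1$, hence $S=\C_1$.

(2) Since $1\le k-1<n-1$, the cycle $\Sigma$ bounds a chain $S_0$ in the unit sphere. If $\C$ is $|x|^\alpha$-minimizing, then $\M(\Sigma)/(k+\alpha)\le\M(S_0)$. Thus $\alpha_*>-k$. By (1), $\C$ is $|x|^\alpha$-minimizing for all $\alpha>\alpha_*$. If $\alpha_*<\infty$, let $\alpha\downarrow\alpha_*$ in $\M(\Sigma)/(k+\alpha)\le\E_\alpha(S)$. Monotone convergence inside the unit ball and bounded convergence outside give the same inequality for $\alpha_*$.
\end{proof}

\subsection{The local comparison}

Away from the vertex, the local minimizing property does not depend on the radial density.

\begin{lemma}\label{local}
For $j=1,2$, let $g_j$ be continuous and positive near $t_j>0$, and put $f_j(x)=g_j(|x|)$. Let $y\in S^{n-1}$. If $\C$ is $f_1$-minimizing near $t_1y$, then it is $f_2$-minimizing near $t_2y$.
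\end{lemma}

\begin{proof}
For a constant $c>0$, define a $C^1$ function $\rho(t)$ near $t_2$ by
$$\int_{t_1}^{\rho(t)}g_1(s)s^{k-1}\,ds=c\int_{t_2}^tg_2(s)s^{k-1}\,ds .$$
Then $\rho(t_2)=t_1$ and $g_1(\rho)\rho^{k-1}\rho'=c\,g_2(t)t^{k-1}$. Choose $c$ so large that $\rho'(t_2)>t_1/t_2$. Then $\rho'>\rho/t$ near $t_2$.

The map $\Phi(x)=\rho(|x|)x/|x|$ is a $C^1$ diffeomorphism on a small ball $U$ about $t_2y$, and $\Phi_\#(\C\res U)=\C\res\Phi(U)$. We take $U$ so small that $\C$ is $f_1$-minimizing in $\Phi(U)$. The map stretches the radial direction by $\rho'$ and the directions orthogonal to it by the smaller factor $\rho/t$. Its Jacobian $J\Phi$ on any $k$-plane therefore satisfies
$$g_1(\rho)\,J\Phi\le g_1(\rho)\,\rho'\,(\rho/t)^{k-1}=c\,g_2(t),$$
with equality on planes containing the radial direction. For a cycle $Y$ supported in $U$ we obtain
\begin{align*}
c\,\E_{f_2}(\C\res U)&=\E_{f_1}(\C\res\Phi(U))\le\E_{f_1}(\C\res\Phi(U)+\Phi_\#Y)\\
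&\le c\,\E_{f_2}(\C\res U+Y).\qedhere
\end{align*}
\end{proof}

\section{Slicing methods}
\subsection{Passing to the cylinder}

We identify $\R^n\setminus\{0\}$ with $\R\times S^{n-1}$ by $(z,y)=(\log|x|,x/|x|)$. The product metric is $|x|^{-2}|dx|^2$. For a $k$-chain $T$ supported away from the origin,
$$\E_\alpha(T)=\int e^{\beta z}\,d\|T\|,\qquad\beta=k+\alpha,$$
where the mass measure on the right is taken in the product metric. This is the functional of Ilmanen's elliptic regularization \cite{I94}.

\begin{definition}
Let $Z$ be a cycle in a closed Riemannian manifold $N$, and let $\beta>0$. The pair $(N,Z)$ has property $(P_\beta)$ if
$$\beta\int e^{\beta z}\,d\|T\|\ge(1-e^{\beta a})\,\M(Z)$$
for every $a<0$ and every chain $T$ in $\R\times N$ with $\partial T=\{0\}\times Z-\{a\}\times Z$.
\end{definition}

\begin{lemma}\label{cyl}
If $(S^{n-1},\Sigma)$ has property $(P_\beta)$, then $\C$ is $|x|^{\beta-k}$-minimizing.
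\end{lemma}

\begin{proof}
Let $\alpha=\beta-k$, $\partial S=\Sigma$ and $\E_\alpha(S)<\infty$. For $0<\varepsilon<1$, let $R_\varepsilon$ be the nearest point retraction onto $\{|x|\le\varepsilon\}$, and put $T=S-(R_\varepsilon)_\#S$. The parts of $S$ in $\{|x|\le\varepsilon\}$ cancel, so $T$ is supported in $\{|x|\ge\varepsilon\}$. Its boundary is $\{0\}\times\Sigma-\{\log\varepsilon\}\times\Sigma$. The $k$-Jacobian of $R_\varepsilon$ is at most $(\varepsilon/|x|)^k$ for $|x|>\varepsilon$. Hence
$$\frac{1-\varepsilon^\beta}{\beta}\,\M(\Sigma)\le\E_\alpha(T)\le\int_{\{|x|>\varepsilon\}}\big(1+(\varepsilon/|x|)^\beta\big)|x|^\alpha\,d\|S\| .$$
Letting $\varepsilon\to0$, dominated convergence gives $\E_\alpha(\C_1)\le\E_\alpha(S)$.
\end{proof}

\subsection{Slicing by a partition of unity}

\begin{proposition}\label{ims}
Let $Z$ be a $d$-cycle in a closed Riemannian manifold $N$, $d<\dim N$. Suppose that $Z$ is area-minimizing in each of finitely many open sets $U_i$, and that $\chi_i\in C_c^\infty(U_i)$ and $\beta>0$ satisfy
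$$\sum_i\chi_i^2=1,\qquad 4\sum_i|d\chi_i|^2\le\beta^2\qquad\text{on }N .$$
Then $(N,Z)$ has property $(P_\beta)$.
\end{proposition}

\begin{proof}
Let $\partial T=\{0\}\times Z-\{a\}\times Z$. Let $\pi:\R\times N\to N$ be the projection, and put $u_i=\chi_i^2e^{\beta z}$.

\medskip\noindent\textbf{I. Each projected slice is a local competitor.} By \eqref{slice}, for almost every $t>0$,
$$\pi_\#\langle T,u_i,t\rangle=Z\res A+Y,$$
where
$$A=\{e^{\beta a}\chi_i^2\le t<\chi_i^2\}\subset U_i,\qquad Y=-\partial\,\pi_\#(T\res\{u_i>t\}).$$
Here $Y$ is a cycle supported in $\spt\chi_i\subset U_i$. Since $Z$ is area-minimizing in $U_i$,
\begin{align*}
\M(Z\res A)+\M(Z\res(U_i\setminus A))&\le\M(Z\res U_i+Y)\\
&\le\M(Z\res A+Y)+\M(Z\res(U_i\setminus A)).
\end{align*}
So $\M(Z\res A)\le\M(\pi_\#\langle T,u_i,t\rangle)$. The integral of the left side over $t>0$ equals $(1-e^{\beta a})\int\chi_i^2\,d\|Z\|$. Using \eqref{proj} and summing over $i$, we get
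\begin{equation}\label{sumslices}
(1-e^{\beta a})\,\M(Z)\le\int\sum_i|\pi_*(\vec T\res du_i)|\,d\|T\| .
\end{equation}

\medskip\noindent\textbf{II. A pointwise estimate.} Every $(d+1)$-plane tangent to $\R\times N$ has an orthonormal basis $e_0,e_1,\dots,e_d$ such that $e_1,\dots,e_d$ are tangent to $N$ and
$$e_0=c\,\partial_z+s\,\nu,\qquad c^2+s^2=1,$$
where $\nu$ is a unit vector tangent to $N$ and orthogonal to $e_1,\dots,e_d$. For $\vec T=e_0\wedge\cdots\wedge e_d$,
$$\pi_*(\vec T\res du_i)=du_i(e_0)\,e_1\wedge\cdots\wedge e_d+s\sum_{j=1}^d(-1)^jdu_i(e_j)\,\nu\wedge e_1\wedge\cdots\wedge\widehat{e_j}\wedge\cdots\wedge e_d .$$
The $d$-vectors on the right are orthonormal. Thus $|\pi_*(\vec T\res du_i)|=e^{\beta z}|\chi_i|\sqrt{B_i}$, with
$$B_i=\big(\beta c\chi_i+2s\,d\chi_i(\nu)\big)^2+4s^2\sum_{j=1}^dd\chi_i(e_j)^2 .$$
Since $\sum_i\chi_i\,d\chi_i=0$, the mixed terms cancel in the sum over $i$, and
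$$\sum_iB_i\le\beta^2c^2+4s^2\sum_i|d\chi_i|^2\le\beta^2 .$$
By the Cauchy-Schwarz inequality, $\sum_i|\chi_i|\sqrt{B_i}\le\beta$. So the integrand in \eqref{sumslices} is at most $\beta e^{\beta z}$.
\end{proof}

\subsection{A weighted Lawlor curvature criterion}

Now let $\C$ be a regular minimal cone. For $y\in\Sigma$ and a unit normal $v$ of $\Sigma\subset S^{n-1}$ at $y$, let $A_v$ be the shape operator and put
$$D(y,v,\theta)=\det(\cos\theta\,I-\sin\theta\,A_v).$$
This is positive for $0\le\theta<\tau$. For $\beta=k$, the next statement is a form of Lawlor's criterion \cite{La91}.

\begin{proposition}\label{lawlor}
Let $\beta>0$ and $0<\theta_0\le\tau$. Suppose that $\phi\in C^1[0,\theta_0]$ is non-negative, $\phi(0)=1$, $\phi(\theta_0)=0$, and
\begin{equation}\label{ode}
\phi(\theta)^2+\beta^{-2}\phi'(\theta)^2\le D(y,v,\theta)^2\qquad\text{for all }y,\ v\text{ and }0\le\theta<\theta_0 .
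\end{equation}
Then $\alpha_*(\C)\le\beta-k$.
\end{proposition}

\begin{proof}
Let $\theta$ denote the spherical distance to $\Sigma$. Extend $\phi$ by zero and put $u=\phi(\theta)e^{\beta z}$. Since \eqref{ode} forces $\phi'(0)=0$, the function $u$ is $C^1$ on $\{u>0\}$.

On $\R\times\{\theta<\theta_0\}$ define $P(z,\cos\theta\,y+\sin\theta\,v)=y$. The differential of $P$ vanishes along the fibers. Their orthogonal complement is $T_y\Sigma$, where it equals $(\cos\theta\,I-\sin\theta\,A_v)^{-1}$. Hence $P_*$ multiplies the length of a $(k-1)$-vector by at most $1/D$.

Let $\partial T=\{0\}\times\Sigma-\{a\}\times\Sigma$. For $t>0$, the set $\spt T\cap\{u\ge t\}$ is a compact subset of the domain of $P$. Moreover $P_\#(T\res\{u>t\})=0$, because $P$ has rank $k-1$. By \eqref{slice}, $P_\#\langle T,u,t\rangle=\Sigma$ for almost every $t\in(e^{\beta a},1)$. Then \eqref{proj} and \eqref{ode} give
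$$(1-e^{\beta a})\,\M(\Sigma)\le\int_{\{u>0\}}\frac{\sqrt{\beta^2\phi^2+\phi'^2}}{D}\,e^{\beta z}\,d\|T\|\le\beta\int e^{\beta z}\,d\|T\| .$$
Lemma \ref{cyl} completes the proof.
\end{proof}

The matching lower bound is the usual second variation argument.

\begin{lemma}\label{unstable}
Suppose that $\Sigma$ has a global unit normal field $v$, parallel in the normal bundle, and that $\lambda:=k-1+|A_v|^2$ is constant. Then $\C$ is $|x|^\alpha$-unstable, and hence not $|x|^\alpha$-minimizing, for $0<k+\alpha<2\sqrt\lambda$.
\end{lemma}

\begin{proof}
Put $\beta=k+\alpha$. Since $\operatorname{tr}A_v=0$, we have $D=1-\lambda\theta^2/2+O(\theta^3)$. For $\eta\in C_c^\infty(-\infty,0)$, deform $\C_1$ by
$$(z,y)\mapsto\big(z,\ \cos(\varepsilon\eta(z))\,y+\sin(\varepsilon\eta(z))\,v(y)\big).$$
As $v$ is parallel, the area element becomes $D(y,v,\varepsilon\eta)\sqrt{1+\varepsilon^2\eta'^2}$. So $\E_\alpha$ changes by
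$$\frac{\varepsilon^2}{2}\,\M(\Sigma)\int e^{\beta z}(\eta'^2-\lambda\eta^2)\,dz+O(\varepsilon^3).$$
With $\eta=e^{-\beta z/2}\zeta$, the integral equals $\int\big(\zeta'^2+(\beta^2/4-\lambda)\zeta^2\big)dz$. This is negative for a slowly varying $\zeta$ when $\beta^2<4\lambda$.
\end{proof}

\section{$f$-minimizing cones}
\subsection{Cones with arbitrary singularities}

\begin{proof}[Proof of Theorem \ref{main}]
Clearly (2) implies (3).

Assume (3). Choose $t_1$ in the interval where $g$ is continuous and positive, and let $y\in S^{n-1}$. Let $U$ be a small ball about $t_1y$ inside the unit ball. For a cycle $Y$ supported in $U$, the chain $\C_1+Y$ has boundary $\Sigma$. Since $\E_f(\C_1)<\infty$, it follows that $\C$ is $f$-minimizing in $U$. By Lemma \ref{local}, $\C$ is area-minimizing near $t_2y$ for every $t_2>0$. This proves (1).

Assume (1). By Lemma \ref{local}, $\C$ is $|x|^{-k}$-minimizing near every $x\ne0$. In other words, $\R\times\Sigma$ is area-minimizing near every point of $\R\times S^{n-1}$ with the product metric. This property is local, so it passes to the $k$-cycle
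$$Z=S^1\times\Sigma\quad\text{in the closed manifold}\quad N=S^1\times S^{n-1}.$$
Cover $N$ by finitely many open sets $U_i$ in which $Z$ is area-minimizing. Choose $\eta_i\in C_c^\infty(U_i)$ without a common zero, and put $\chi_i=\eta_i/(\sum_j\eta_j^2)^{1/2}$. By Proposition \ref{ims}, $(N,Z)$ has property $(P_\beta)$ for all
$$\beta\ge\beta_0:=2\max_N\Big(\sum_i|d\chi_i|^2\Big)^{1/2},\qquad\beta>0 .$$
The weight $e^{\beta z}$ now lives on a new line, while the circle carries the old radial variable.

It remains to remove the circle. Let $T$ be a chain in $\R\times S^{n-1}$ with $\partial T=\{0\}\times\Sigma-\{a\}\times\Sigma$. After reordering the factors and choosing the orientation, $S^1\times T$ is a chain in $\R\times N$ with boundary $\{0\}\times Z-\{a\}\times Z$. Therefore
$$2\pi\beta\int e^{\beta z}\,d\|T\|\ge(1-e^{\beta a})\,\M(Z)=2\pi(1-e^{\beta a})\,\M(\Sigma).$$
Thus $(S^{n-1},\Sigma)$ has property $(P_\beta)$, and Lemma \ref{cyl} gives (2).
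\end{proof}

\subsection{Regular cones}

\begin{proof}[Proof of Theorem \ref{reg}]
There are no focal points at distance less than $\tau$, so the eigenvalues $\lambda_j$ of $A_v$ lie in $[-\cot\tau,\cot\tau]$. Their sum is zero. For $0\le\theta<\tau$, the function $\log(\cos\theta-\lambda\sin\theta)$ is concave in $\lambda$ on this interval, so it lies above its chord. Summing over the $\lambda_j$ gives
$$D^2\ge(\cos^2\theta-\cot^2\tau\,\sin^2\theta)^{k-1}=(1-s)^{k-1},\qquad s=\frac{\sin^2\theta}{\sin^2\tau}.$$
Put $m=\max\{k-1,3\}$, $\beta=2\sqrt m/\sin\tau$, $\theta_0=\tau$ and $\phi=(1-s)^m$. Since $(ds/d\theta)^2\le4s/\sin^2\tau$,
$$\phi^2+\beta^{-2}\phi'^2\le(1-s)^{2m-2}\big(1+(m-2)s+s^2\big).$$
For $m\ge3$, the binomial series gives $1+(m-2)s+s^2\le(1-s)^{2-m}$. So the right side is at most $(1-s)^m\le D^2$, and Proposition \ref{lawlor} applies.
\end{proof}

For products of spheres we need a finer solution of \eqref{ode}. For $\kappa>0$ and $0\le\theta\le1/\kappa$, set
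$$V_\kappa(\theta)=\xi^3e^{3(1-\xi^2)/2},\qquad\xi=1-\kappa\theta .$$

\begin{lemma}\label{model}
There is a non-negative $\phi\in C^1[0,1/\kappa]$ with $\phi(0)=1$, $\phi(1/\kappa)=0$ and
$$\phi^2+\frac{\phi'^2}{24\kappa^2}\le V_\kappa^2 .$$
\end{lemma}

\begin{proof}
Write $w=\xi^2$ and
$$Q=w(3-w)^2+6(1-w)^2=w^3-3w+6>0 .$$
Define $\psi\in[0,\pi/2]$ and $\phi$ by
$$\cos\psi=\frac{\xi(3-w)}{\sqrt Q},\qquad\sin\psi=\frac{\sqrt6\,(1-w)}{\sqrt Q},\qquad\phi=V_\kappa\cos\psi .$$
Then $\phi=1$ at $\xi=1$ and $\phi=0$ at $\xi=0$. We have
$$\frac{dV_\kappa}{d\xi}=\frac{3(1-w)}{\xi}\,V_\kappa,\qquad\frac{d\psi}{d\xi}=-\frac{\sqrt6\,(3+w^2)}{Q},$$
and therefore
$$\frac{d\phi}{d\xi}=\sqrt6\,K\,V_\kappa\sin\psi,\qquad K=\frac{3-w}{2}+\frac{3+w^2}{Q}>0 .$$
The identity
$$2-K=\frac{w(1-w)^2(3+w)}{2Q}$$
shows that $K\le2$. Hence $|d\phi/d\theta|\le2\sqrt6\,\kappa V_\kappa\sin\psi$, which is the assertion.
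\end{proof}

\begin{lemma}\label{product}
Let $\Sigma=S^{k_1}(r_1)\times\cdots\times S^{k_m}(r_m)$, where $r_i^2=k_i/(k-1)$ and all $k_i\ge3$. Put $\kappa=\sqrt{(k-1)/3}$. Then $\tau\ge1/\kappa$, and $D\ge V_\kappa(\theta)$ for $0\le\theta<1/\kappa$.
\end{lemma}

\begin{proof}
Write $y=(r_1\omega_1,\dots,r_m\omega_m)$ with unit vectors $\omega_i$. Then
$$\cos\theta\,y+\sin\theta\,v=(\rho_1\omega_1,\dots,\rho_m\omega_m),$$
where $\rho\in\R^m$ is a unit vector at angle $\theta$ from $r=(r_1,\dots,r_m)$. For $\theta<1/\kappa\le\min r_i$ we have $|\rho-r|\le\theta<r_i$, so all $\rho_i>0$. The $\omega_i$ and $\rho$ are then smooth functions of the point, which proves $\tau\ge1/\kappa$.

Put $\rho_i/r_i=1+s_i$. Then $D=\prod_i(1+s_i)^{k_i}$, and
$$\sum_ik_i(1+s_i)^2=\sum_ik_i,\qquad\sum_ik_is_i^2=(k-1)|\rho-r|^2\le3\kappa^2\theta^2 .$$
As $k_i\ge3$, the second relation gives $|s_i|\le\kappa\theta<1$. Now
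$$\log(1+s)+\frac{1-(1+s)^2}{2}=-s^2q(s),\qquad q(s)=\frac12+\int_0^1\frac{t\,dt}{1+ts},$$
and $q$ is positive and decreasing on $(-1,\infty)$. Using both relations,
$$\log D=-\sum_ik_is_i^2\,q(s_i)\ge-3\kappa^2\theta^2\,q(-\kappa\theta)=\log V_\kappa(\theta).\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
We first record a computation. If $D=\cos^m(\ell\theta)$ with $m\ge1$, then $\phi=\cos^{2m}(\ell\theta)$ satisfies \eqref{ode} with $\theta_0=\pi/(2\ell)$ and $\beta=2\ell\sqrt m$. Indeed, by Bernoulli's inequality,
\begin{equation}\label{cos}
\phi^2+\beta^{-2}\phi'^2=\cos^{4m}(\ell\theta)\,\big(1+m\tan^2(\ell\theta)\big)\le\cos^{2m}(\ell\theta).
\end{equation}

(1) Here $\tau=\pi/2$ and $D=\cos^{k-1}\theta$. Proposition \ref{lawlor} and \eqref{cos} give $\alpha_*\le-k+2\sqrt{k-1}$. Lemma \ref{unstable}, with a constant normal vector, gives the reverse inequality.

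(2) Lemmas \ref{model} and \ref{product} verify Proposition \ref{lawlor} with $\beta^2=24\kappa^2=8(k-1)$. Conversely, choose constants $v_i$ with $\sum v_i^2=1$ and $\sum v_ir_i=0$. The normal field $v=(v_1\omega_1,\dots,v_m\omega_m)$ is parallel, and
$$|A_v|^2=\sum_ik_iv_i^2/r_i^2=k-1 .$$
So Lemma \ref{unstable} applies with $\lambda=2(k-1)$.

(3) We use M\"unzner's structure theorem (see \cite[Chapter 3]{CR15}). The principal curvatures are $\cot(\theta_1+j\pi/\ell)$, $0\le j<\ell$, with $0<\theta_1<\pi/\ell$. Their multiplicities alternate between $m_1$ and $m_2$, and $m_1=m_2$ if $\ell$ is odd. Thus $k-1=\ell(m_1+m_2)/2$. The normal exponential map is a diffeomorphism from $\Sigma\times(\theta_1-\pi/\ell,\theta_1)$ onto the complement of the two focal submanifolds.

Put $\gamma=\ell\theta_1/2$ and $\vartheta=\ell\theta/2$, where $\theta$ is the signed distance to $\Sigma$. The identity $\prod_{j=0}^{d-1}\sin(x+j\pi/d)=2^{1-d}\sin(dx)$ gives
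$$D=(\cos\vartheta-\cot\gamma\,\sin\vartheta)^{m_1}(\cos\vartheta+\tan\gamma\,\sin\vartheta)^{m_2},$$
and minimality means $\tan^2\gamma=m_1/m_2$. This is the function $D$ of the minimal product $S^{m_1}\times S^{m_2}$, evaluated at $\vartheta$. Likewise, $\tau$ is $2/\ell$ times the normal injectivity radius of that product.

If $m_1=m_2$, then $D=\cos^{m_1}(\ell\theta)$ and $\tau=\pi/(2\ell)$, so \eqref{cos} applies with $\beta^2=4\ell^2m_1=4\ell(k-1)$. If $\min\{m_1,m_2\}\ge3$, Lemma \ref{product} gives $\tau\ge1/\kappa$ and $D\ge V_\kappa(|\theta|)$ for $|\theta|<1/\kappa$, where
$$\kappa=\frac\ell2\sqrt{\frac{m_1+m_2}{3}} .$$
Then Lemma \ref{model} applies with $\beta^2=24\kappa^2=4\ell(k-1)$. In both cases $\alpha_*\le-k+2\sqrt{\ell(k-1)}$.

Finally, $D=1-(m_1+m_2)\vartheta^2+O(\vartheta^3)$, so that $k-1+|A_v|^2=\ell(k-1)$. Lemma \ref{unstable} gives the reverse inequality and the instability.
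\end{proof}

\subsection{Determinantal varieties and Pfaffian varieties}

\begin{proof}[Proof of Corollary \ref{det}]
(1) These cones are area-minimizing. This is \cite[Theorem 8.3]{KL99} for $p+q-2r\ge4$, \cite[Section 3]{CJZ26} for $p+q-2r=3$, and the main result of \cite{CJX24} for $m-2r\ge3$. Apply Theorem \ref{comp} with $\alpha=0$.

(2) The two cones are congruent to $C(S^1\times S^1)$ and $C(S^2\times S^2)$. Apply Theorem \ref{sharp} (3).

(3) By Theorem \ref{main}, it suffices to find a point $X_0\ne0$ near which the cone is not area-minimizing. We use the local models of \cite{KL99,CJX24}. The hypersurfaces are oriented as the boundaries of $\{\det>0\}$ and $\{\operatorname{Pf}>0\}$.

Let $X_0=\operatorname{diag}(A_0,0)$. In the determinantal case, $A_0$ is the identity matrix of size $p-2$. In the Pfaffian case, $A_0$ is a skew-symmetric matrix of size $2p-4$ with Pfaffian $1$. Near $X_0$ define
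$$\Psi\begin{pmatrix}A&B\\B'&E\end{pmatrix}=\begin{pmatrix}A-A_0&B\\B'&E-B'A^{-1}B\end{pmatrix}.$$
Then $\Psi(X_0)=0$ and $d\Psi(X_0)$ is the identity. We have $\det X=\det A\cdot\det(E-B'A^{-1}B)$, and the same formula holds for the Pfaffian of a skew-symmetric $X$. So $\Psi$ carries the cone near $X_0$ onto $\mathcal K=\R^d\times\C_0$ near $0$, for some $d\geq 1$. Here $\C_0$ is $C(2,2,1)$ or $\mathbf C(4,2)$, respectively.

By (2), $\alpha_*(\C_0)>0$. Hence adding a suitable boundary $\partial R$ lowers the mass of $\C_0$ by some $\delta>0$. Let $Q_L\subset\R^d$ be a cube of side $L$. Adding $(-1)^d\partial(Q_L\times R)$ lowers the mass of $\mathcal K$ by at least $\delta L^d-O(L^{d-1})$, which is positive for large $L$. By scaling, there is $\delta'>0$ such that every ball $U$ centered at $0$ supports a cycle $Y$ with
$$\M(\mathcal K\res U+Y)\le(1-\delta')\,\M(\mathcal K\res U).$$
As $U$ shrinks, the bi-Lipschitz constant of $\Psi^{-1}$ on $U$ tends to $1$. So for small $U$, the cycle $(\Psi^{-1})_\#Y$ lowers the mass of the original cone in $\Psi^{-1}(U)$. The cone is therefore not area-minimizing in any neighborhood of $X_0$.
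\end{proof}

\end{document}
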